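\documentclass[11pt]{article}

\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\partial}
\newcommand{\pd}[2]{\frac{\p #1}{\p #2}}
\newcommand{\vf}[1]{\frac{\p}{\p #1}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\Ups}{\Upsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\title{Natural tangent bundle decompositions for partial differential equations of connection type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
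A second order system of PDEs of connection type is known to split the tangent bundle of the first jet manifold, once a closed $1$-form and a transverse vector field have been chosen on the base. We determine exactly which $G$-structures on the base can take the place of these data, and we do so for systems of every order. When $G$ is algebraic, a natural decomposition exists if and only if $G$ lies in a proper reductive subgroup of $\GL(n,\C)$. No rule without auxiliary data can cover all systems, but a generic system has an intrinsic decomposition on a dense open set. As an application we obtain necessary and sufficient curvature conditions for a second order system to be separable.
\end{abstract}


\section{Introduction}

Much of the geometric theory of second order ordinary differential equations rests on one construction. The equations split the tangent bundle of the first jet manifold into three parts, and the curvature of the splitting carries their invariants~\cite{CPT84}. This curvature can be used, for instance, to decide whether the equations decouple~\cite{CSVM96}, and there are corresponding constructions for ODEs of higher order~\cite{BCD}.

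Saunders, Rossi and Prince~\cite{SRP} extended the splitting to second order PDEs of connection type, which prescribe every second derivative of the unknown functions. Their theorem requires two auxiliary objects on the manifold $X$ of independent variables: a nowhere zero closed $1$-form $\varphi$, and a vector field $v$ with $i_v\varphi\neq0$. The same data are used in the sequel~\cite{RSP}. The requirement is restrictive, as a closed manifold carrying such a form must fibre over the circle~\cite{Tis70}. Other choices of data are known. Neagu~\cite{Nea09} uses a Riemannian metric on $X$. Doupovec and Vondra~\cite{DV96} found all the first order natural operators which produce a splitting from a second order system and a linear connection on $X$, and their proof shows that no first order operator can do so from the system alone.

Our aim is to decide what auxiliary structure is really needed. We consider systems of arbitrary order $k+1\ge2$,
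\begin{equation}
\label{Esystem}
\frac{\p^{k+1}y^\sigma}{\p x^{i_0}\cdots\p x^{i_k}} = F^\sigma_{i_0\dots i_k}\biggl(x^j,y^\nu,\pd{y^\nu}{x^j},\dots,\frac{\p^k y^\nu}{\p x^{j_1}\cdots\p x^{j_k}}\biggr),
\end{equation}
with $n$ independent and $m$ dependent variables and with no integrability assumption. The auxiliary object may be any $G$-structure on $X$, and the construction may involve derivatives of any order. Our principal result, Theorem~\ref{Tmain}, is that for an algebraic group $G$ \emph{a natural decomposition exists precisely when $G$ is contained in a proper reductive subgroup of $\GL(n,\C)$}. The answer is the same for all $k$ and $m$. For $n\ge2$ it shows that a volume density suffices, as does a conformal structure, an almost complex structure or a pair of complementary distributions. In particular, the three- and four-fold splittings of~\cite{SRP} have counterparts which depend only on $\ker\varphi$ and the direction of $v$, with no closedness condition. On the other hand no construction can use $v$ alone, or $\varphi$ alone even when it is closed. For arbitrary closed groups, and for integrable $G$-structures, Theorem~\ref{Tcriterion} gives a necessary and sufficient condition in terms of linear algebra.

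One would like best to have no auxiliary data at all. This is impossible for the trivial system, but we show that a generic system has an intrinsic decomposition on a dense open set. We do not determine the exact class of individual systems having a decomposition invariant under their own symmetries.

Several of our ingredients are classical. Connections were extracted from the derivatives of the functions $F$ in the early work on higher order systems, such as~\cite{KH37,Ohk37}. Our normalization imitates that of Wilczynski, applied to the linearized equations as in~\cite{Dou07}, and its residual freedom is that of the Weyl structures of projective geometry~\cite{CS03}. Particular $G$-structures are known to select a connection from a projective class; see~\cite{GN12} for the almost complex case and~\cite{MT14} for the conformal case. For second order systems, the decomposition given by a volume density is a trace construction of the kind found in~\cite{DV96}, and we do not claim it as new. The appearance of reductive groups was suggested by the reductive envelopes of Andr\'e, Kahn and O'Sullivan~\cite{AK02}, although the proof uses Luna's slice theorem instead.

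We finish with three examples. The first recovers the splitting of~\cite{SRP}, and the second concerns harmonic maps. The third gives necessary and sufficient conditions for separability, where~\cite{SRP} obtained necessary conditions and left sufficiency as a problem.


\section{Geometric structures for PDEs of connection type}

Let $\pi:Y\to X$ be a smooth fibred manifold with $\dim X=n\ge1$ and fibres of dimension $m\ge1$, and fix $k\ge1$. Fibred coordinates $(x^i,y^\sigma)$ induce coordinates $(x^i,y^\sigma_J)$ on $J^k\pi$, where $J$ is an unordered list of $|J|\le k$ indices. We write $\pi_k:J^k\pi\to X$ and $\pi_{k,r}:J^k\pi\to J^r\pi$ for the projections, and put
\[
T=\pi_k^*TX,\qquad V=\pi_{k,0}^*V\pi .
\]
By a \emph{system} we mean a section $\Gamma:J^k\pi\to J^{k+1}\pi$, possibly defined only on an open subset; in coordinates it is~\eqref{Esystem}. The vector fields
\[
\Gamma_i=\vf{x^i}+\sum_{|J|<k}y^\sigma_{Ji}\vf{y^\sigma_J}+\sum_{|J|=k}F^\sigma_{Ji}\vf{y^\sigma_J}
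\]
span a distribution $D_\Gamma$ complementary to $V\pi_k$. The latter bundle is filtered by
\[
V\pi_k\supset V\pi_{k,0}\supset\dots\supset V\pi_{k,k}=0,
\]
with successive quotients $S^rT^*\otimes V$ for $0\le r\le k$. Writing $V\pi_{k,-1}=V\pi_k$, we define a \emph{decomposition} for $\Gamma$ to be a splitting
\begin{equation*}
TJ^k\pi=D_\Gamma\oplus\cH_0\oplus\dots\oplus\cH_k,\qquad V\pi_{k,r-1}=\cH_r\oplus V\pi_{k,r}. \tag{D}
\end{equation*}
For $k=1$ this has the form of splitting~(B) of~\cite{SRP}, where $\cH_0$ is called $\mathcal D_-$ and $\cH_1=V\pi_{1,0}$.

We shall build decompositions by differentiating along $D_\Gamma$. A \emph{partial connection} on a vector bundle $E\to J^k\pi$ is a linear operator $\nabla$ from sections of $E$ to sections of $T^*\otimes E$ satisfying $\nabla_i(fs)=\Gamma_i(f)s+f\nabla_is$. There is a canonical one on the bundle $(V\pi_k)^*$ of \emph{vertical forms}. Indeed, for a vector field $u$ on $X$ the field $u^i\Gamma_i$ is projectable, so that its Lie derivative acts on vertical forms. If $d_V$ denotes the restriction of $d$ to $V\pi_k$ then
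\[
\Lie_{u^i\Gamma_i}\,d_Vf=d_V(u^i\Gamma_if)=u^i\,d_V(\Gamma_if),
\]
and so the action is tensorial in $u$.

A \emph{pair} $(\Lambda,N)$ will consist of a symmetric partial connection on $T$ and a partial connection on $V$:
\[
\nabla_i\vf{x^j}=\Lambda^l_{ij}\vf{x^l},\qquad \Lambda^l_{ij}=\Lambda^l_{ji},\qquad
\nabla_i\vf{y^\sigma}=N^\nu_{\sigma i}\vf{y^\nu}.
\]
Pairs exist globally, by a partition of unity, and they form an affine space modelled on the sections of $(S^2T^*\otimes T)\oplus(T^*\otimes\End V)$. We shall also need the map
\[
\iota:T^*\to S^2T^*\otimes T\subset T^*\otimes\End T,\qquad
(\iota\Ups)(\xi)\,\zeta=\Ups(\xi)\zeta+\Ups(\zeta)\xi,
\]
which describes a projective change of connection. We use the same symbol when $T$ is replaced by $\R^n$ or $\C^n$, and we write $I$ for an identity matrix.


\section{Tangent bundle decompositions for systems of arbitrary order}

Fix a system $\Gamma$ and, for the moment, any pair $(\Lambda,N)$. Starting from the canonical $V$-valued vertical form $\theta_0=d_Vy^\sigma\otimes\p/\p y^\sigma$, define $\theta_{r+1}$ to be the symmetrization of $\nabla\theta_r$. Thus $\theta_r$ is a vertical form with values in $S^rT^*\otimes V$.

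It is convenient to regard elements of $S^rT^*$ as homogeneous polynomials in $\xi\in T$. With $N(\xi)=N_i\xi^i$ and $\Lambda^l(\xi)=\Lambda^l_{ij}\xi^i\xi^j$, the recursion is
\begin{equation}
\label{Erec}
\theta_{r+1}=\Bigl(\xi^i\Lie_{\Gamma_i}+N(\xi)-\Lambda^l(\xi)\vf{\xi^l}\Bigr)\theta_r .
\end{equation}
Suppressing the index $\sigma$, put
\[
w_r=\xi^{i_1}\cdots\xi^{i_r}\,d_Vy_{i_1\dots i_r}\quad(r\le k),\qquad
w_{k+1}=\xi^{i_0}\cdots\xi^{i_k}\,d_VF_{i_0\dots i_k},
\]
so that $\xi^i\Lie_{\Gamma_i}w_r=w_{r+1}$ for $0\le r\le k$.

\begin{lemma}
\label{Ltheta}
For $1\le r\le k+1$ we have
\[
\theta_r\equiv w_r+r\Bigl(N(\xi)-\tfrac12\Lambda^l(\xi)\vf{\xi^l}\Bigr)w_{r-1}
\]
modulo the forms $d_Vy^\sigma_J$ with $|J|\le r-2$.
\end{lemma}
\begin{proof}
For $r=1$ this is~\eqref{Erec}. Assume it for some $r\le k$, apply~\eqref{Erec}, and discard the forms with $|J|\le r-1$. We have
\[
\xi^i\Lie_{\Gamma_i}\pd{w_{r-1}}{\xi^l}=\frac{r-1}{r}\,\pd{w_r}{\xi^l},
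\]
and so what remains is
\[
w_{r+1}+(1+r)N(\xi)w_r-\Bigl(1+\frac{r-1}{2}\Bigr)\Lambda^l(\xi)\pd{w_r}{\xi^l},
\]
as required.
\end{proof}

The lemma shows that $(\theta_0,\dots,\theta_k)$ is obtained from $(w_0,\dots,w_k)$ by a triangular substitution with identity diagonal. It is therefore an isomorphism from $V\pi_k$ to $\bigoplus_{r\le k}S^rT^*\otimes V$, and
\begin{equation}
\label{EH}
\cH_r=\bigcap_{0\le s\le k,\ s\neq r}\ker\theta_s
\end{equation}
defines a decomposition. There are also unique tensors $\Psi_r:S^rT^*\otimes V\to S^{k+1}T^*\otimes V$ such that
\begin{equation}
\label{EPsi}
\theta_{k+1}=\Psi_0\theta_0+\dots+\Psi_k\theta_k .
\end{equation}
In a chart, define $L$ by $w_{k+1}\equiv Lw_k$ modulo the forms with $|J|<k$, so that $L$ is the derivative of $F$ with respect to the coordinates of order $k$. The case $r=k+1$ of the lemma gives
\begin{equation}
\label{EPsik}
\Psi_k=L+(k+1)\Bigl(N(\xi)-\tfrac12\Lambda^l(\xi)\vf{\xi^l}\Bigr).
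\end{equation}

We now choose the pair so as to remove the traces of $\Psi_k$. Let $\cP_j=S^{j+1}T^*\otimes S^jT$, regarded as the polynomials of bidegree $(j+1,j)$ in $(\xi,\eta)\in T\times T^*$, and put
\[
q=\eta_i\xi^i,\qquad \Delta=\frac{\p^2}{\p\xi^i\,\p\eta_i}.
\]
Both are independent of the coordinates. Applying $\Psi_k$ to $q^k$, as a polynomial in $\xi$, represents it by a section $\psi$ of $\cP_k\otimes\End V$. We shall call the pair \emph{normal} if
\[
\Delta^k\psi=0,\qquad \Delta^{k-1}\tr\psi=0,
\]
where the trace is taken in $\End V$. Equivalently, $\Delta^k$ annihilates the trace-free part of $\psi$ and $\Delta^{k-1}$ annihilates its trace.

Adding $(\Lambda',N')$ to the pair changes $\psi$, according to~\eqref{EPsik}, by
\begin{equation}
\label{Echange}
(k+1)\,q^{k-1}\Bigl(qN'(\xi)-\frac k2\,\eta_l\Lambda'^{\,l}(\xi)\,I\Bigr).
\end{equation}
For a homogeneous polynomial $h$ with $\Delta h=0$, direct differentiation gives
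\[
\Delta(q^ah)=a(n+a-1+\deg h)\,q^{a-1}h .
\]
It follows that $h\mapsto\Delta^k(q^kh)$ is a positive multiple of the identity on $\cP_0$. It also follows that $\cP_1=q\cP_0\oplus(\cP_1\cap\ker\Delta)$, and that $h\mapsto\Delta^{k-1}(q^{k-1}h)$ is a positive multiple of the identity on each summand. By~\eqref{Echange}, therefore, the new pair is normal exactly when the trace-free part of $N'$, and the combination
\[
\frac1m\,q\tr N'(\xi)-\frac k2\,\eta_l\Lambda'^{\,l}(\xi)\in\cP_1,
\]
take certain uniquely determined values. We may prescribe $\tr N'$ freely, and then there is exactly one solution. If the original pair is already normal then both values are zero, and writing $N'=k\Ups I$ gives $\Lambda'=\iota\Ups$. This proves the following result.

\begin{theorem}
\label{Tnormal}
Every system has a normal pair $(\Lambda,N)$, and its normal pairs are precisely
\begin{equation}
\label{Efreedom}
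(\Lambda+\iota\Ups,\ N+k\Ups I),
\end{equation}
where $\Ups$ is an arbitrary section of $T^*$. Each of them gives a decomposition \textup{(D)} by formula~\eqref{EH}. \qed
\end{theorem}

Only the $n$ functions $\Ups_i$ remain to be fixed. For example, a positive density $\mu$ on $X$ satisfies $\nabla_i\mu=(\p_i\log\mu-\Lambda^l_{il})\mu$, and~\eqref{Efreedom} adds $(n+1)\Ups_i$ to $\Lambda^l_{il}$. There is thus exactly one normal pair with $\nabla\mu=0$. As densities always exist, this gives a global decomposition over any base.


\section{Decompositions induced by $G$-structures}

Let $G\subset\GL(n,\R)$ be a closed subgroup with Lie algebra $\g$. A $G$-structure on $X$ is a principal $G$-sub-bundle $P$ of the frame bundle; it is \emph{integrable} if $X$ is covered by charts whose coordinate frames lie in $P$.

A \emph{natural decomposition} is a rule assigning a decomposition to each triple $(\pi,\Gamma,P)$, with $n$, $m$ and $k$ fixed. As in~\cite{KMS93}, the rule must commute with restriction to open subsets and with isomorphisms of fibred manifolds, and it must take smooth families of data to smooth families of decompositions. We place no bound on its order.

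We shall treat two cases together. If all $G$-structures are allowed we put $U=\R^{n*}\otimes\gl(n,\R)$, and if only the integrable ones are allowed we put $U=S^2\R^{n*}\otimes\R^n$. In either case a \emph{retraction} is a $G$-equivariant linear map $\rho:U\to\R^{n*}$ such that
\[
\rho\circ\iota=\id,\qquad \rho\bigl(U\cap(\R^{n*}\otimes\g)\bigr)=0 .
\]
The \emph{trivial system} is the system $F=0$ on $O\times\R^m\to O$, with $O\subset\R^n$ open.

\begin{theorem}
\label{Tcriterion}
In each of the two cases, and for any $m,k\ge1$, the following are equivalent:
\begin{enumerate}
\item[\textup{(a)}] there is a natural decomposition;
\item[\textup{(b)}] there is a natural choice of the single summand $\cH_0$ for the trivial system;
\item[\textup{(c)}] there is a retraction.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly (a) implies (b). Suppose that (c) holds, so that $\rho$ descends to the image $\bar U$ of $U$ in $\R^{n*}\otimes(\gl(n,\R)/\g)$. Let $(\Lambda,N)$ be a normal pair and let $\Lambda^P$ be a local linear connection on $X$ preserving $P$. In a frame belonging to $P$, the class of $\Lambda-\Lambda^P$ modulo $\R^{n*}\otimes\g$ does not depend on the choice of $\Lambda^P$. This class lies in $\bar U$, because in the integrable case we may take $\Lambda^P$ to be symmetric. By equivariance, $\rho(\Lambda-\Lambda^P)$ is a well-defined section of $T^*$, and~\eqref{Efreedom} adds $\Ups$ to it. Exactly one normal pair therefore satisfies
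\begin{equation}
\label{Eselect}
\rho(\Lambda-\Lambda^P)=0 .
\end{equation}
This pair is local, independent of coordinates and smooth in the data, and so (a) follows from Theorem~\ref{Tnormal}.

Now suppose that (b) holds. Identify the fibre of $J^k\pi$ over $0\in\R^n$ with the space of $\R^m$-valued polynomials of degree at most $k$, and let $o$ be its zero. For a $G$-structure $P$ defined near $0$, the space $\cH_0$ at $o$ is a graph over the constant terms. Its elements have the form
\[
c+h(x)c+O(|x|^2),\qquad c\in\R^m,
\]
for a unique $h\in\R^{n*}\otimes\gl(m,\R)$. Put $W(P)=-\tr h/(km)\in\R^{n*}$.

We use two families of symmetries of the trivial system which fix $o$. The first is $(x,y)\mapsto(gx,y)$ with $g\in\GL(n,\R)$. The second is
\begin{equation}
\label{Eproj}
(x,y)\mapsto\Bigl(f_\Ups(x),\ \frac{y}{(1+\Ups(x))^k}\Bigr),\qquad f_\Ups(x)=\frac{x}{1+\Ups(x)},
\end{equation}
with $\Ups\in\R^{n*}$. This sends the graph of a polynomial $p$ of degree at most $k$ to that of
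\[
(1-\Ups(x))^k\,p\Bigl(\frac{x}{1-\Ups(x)}\Bigr),
\]
which is another such polynomial. It therefore preserves the trivial system, and it replaces $h$ by $h-k\Ups I$. Naturality gives
\begin{equation}
\label{EW}
W(g_*P)=g\cdot W(P),\qquad W\bigl((f_\Ups)_*P\bigr)=W(P)+\Ups .
\end{equation}
For a $\GL(n,\R)$-valued function $e$, let $P_e$ be the $G$-structure whose frames at $x$ are $e(x)G$.

In the integrable case, for $Q\in U$ near zero let $\phi_Q$ be the time-one flow of the vector field $-\frac12Q(x,x)$, and put $\Theta(Q)=W((\phi_Q)_*P_I)$. This is smooth in $Q$. For $g\in G$ we have $\phi_{g\cdot Q}=g\phi_Qg^{-1}$ and $g_*P_I=P_I$, so that $\rho=d\Theta_0$ is $G$-equivariant. If $Q\in\R^{n*}\otimes\g$ then the Jacobian matrix $M$ of the flow satisfies $\dot M=-Q(x(t),\cdot)M$, and so it remains in $G$. Thus $\Theta(Q)=\Theta(0)$ for such $Q$, and $\rho$ vanishes on them. Finally $\phi_{\iota\Ups}=f_\Ups$, so that $\rho(\iota\Ups)=\Ups$ by~\eqref{EW}.

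In the general case, regard $A\in U$ as a linear function $\R^n\to\gl(n,\R)$ and put $\Theta(A)=W(P_{\exp(-A)})$. For $g\in G$ we have $g_*P_{\exp(-A)}=P_{\exp(-g\cdot A)}$, and for $A\in\R^{n*}\otimes\g$ we have $P_{\exp(-A)}=P_I$. So again $\rho=d\Theta_0$ is equivariant and vanishes on $\R^{n*}\otimes\g$. Differentiating $f_{t\Ups}$ shows that, for small $t$ and on a fixed neighbourhood of $0$,
\[
(f_{t\Ups})_*P_I=P_{\exp(-t\iota\Ups+t^2E_t)}
\]
with $E_t(x)$ smooth in $(t,x)$. The function $\chi(t,s,u)=W(P_{\exp(-t\iota\Ups+sE_u)})$ is smooth, and hence
\[
W(P_I)+t\Ups=\chi(t,t^2,t)=\chi(t,0,t)+O(t^2)=\Theta(t\iota\Ups)+O(t^2).
\]
Therefore $\rho(\iota\Ups)=\Ups$, and (c) holds in this case too.
\end{proof}


\section{The admissible structure groups}

We next find the groups which have a retraction on $U=\R^{n*}\otimes\gl(n,\R)$. We call $G$ \emph{algebraic} if it is an open subgroup of the real points of a real algebraic subgroup of $\GL(n)$; the stabilizer of any collection of tensors, conformal classes of tensors and subspaces is of this kind. Reductive groups need not be connected, and we use the fact that their rational representations are completely reducible.

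\begin{lemma}
\label{Lred}
Let $G'\subset\GL(n,\C)$ be a reductive algebraic subgroup with Lie algebra $\g'$, and let $\epsilon\in\{0,1\}$. If there is a nonzero $\Ups\in\C^{n*}$ such that
\[
\epsilon\,\Ups(\xi)I+\xi\otimes\Ups\in\g'\quad\text{for all }\xi\in\C^n,
\]
then $G'=\GL(n,\C)$.
\end{lemma}
\begin{proof}
If a $G'$-submodule of $\C^n$ contains a vector $\zeta$ with $\Ups(\zeta)=1$ then it contains $\epsilon\Ups(\xi)\zeta+\xi$ for every $\xi$, and so it is the whole space. Every proper submodule thus lies in $\ker\Ups$. By complete reducibility $\C^n$ is irreducible, and so is its dual. The covectors with the stated property form a nonzero submodule of $\C^{n*}$, so all covectors have it. By linearity $\g'$ contains $Z+\epsilon(\tr Z)I$ for every matrix $Z$, and therefore $\g'=\gl(n,\C)$.
\end{proof}

\begin{lemma}
\label{Lsuff}
A closed subgroup $G\subset\GL(n,\R)$ contained in a proper reductive algebraic subgroup $G'$ of $\GL(n,\C)$ has a retraction.
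\end{lemma}
\begin{proof}
By Lemma~\ref{Lred} with $\epsilon=1$, the map $\C^{n*}\to\C^{n*}\otimes(\gl(n,\C)/\g')$ induced by $\iota$ is injective. It has a $G'$-equivariant left inverse, by complete reducibility. Compose this with the quotient map, restrict to $U$ and take the real part.
\end{proof}

For the converse we need two results from invariant theory. Let $\GL(n,\C)$ act on a finite-dimensional vector space by a rational representation, and let $R_0$ be a vector with closed orbit. By Matsushima's theorem~\cite{Mat60}, the stabilizer of $R_0$ is reductive. By Luna's slice theorem~\cite{Lun73} (see also~\cite[\S6]{PV94}), $R_0$ has an invariant open neighbourhood in which every stabilizer is conjugate to a subgroup of the stabilizer of $R_0$.

\begin{lemma}
\label{Lnec}
An algebraic group $G\subset\GL(n,\R)$ having a retraction on $\R^{n*}\otimes\gl(n,\R)$ is contained in a proper reductive algebraic subgroup of $\GL(n,\C)$.
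\end{lemma}
\begin{proof}
Complexify the retraction and write it as
\[
\rho(\alpha\otimes Z)=\alpha\circ R(Z),\qquad R\in\End\bigl(\gl(n,\C)\bigr).
\]
The group $\GL(n,\C)$ acts on such endomorphisms through its adjoint representation. The element $R$ is fixed by $G$, and $R(\g)=0$. Choose $R_0$ with closed orbit in the closure of the orbit of $R$. The condition $\rho\circ\iota=\id$ is closed and invariant, so it also holds for $R_0$; in particular $R_0\neq0$.

Every invariant neighbourhood of $R_0$ contains $R$. Hence $G$ lies in a conjugate of the stabilizer of $R_0$, which is reductive. This finishes the proof unless $R_0$ is fixed by the whole of $\GL(n,\C)$. In that case, by Schur's lemma, $R_0$ acts as a scalar $a$ on $\C I$ and as a scalar $c$ on the trace-free matrices. We have $(a,c)\neq(0,0)$, where we take $c=0$ if $n=1$.

Suppose first that $a\neq0$. Define a matrix $B$ by $\tr R(Z)=\tr(BZ)$. It depends linearly and equivariantly on $R$, and the corresponding matrix for $R_0$ is $aI$. So $B$ commutes with $G$, and it has the same characteristic polynomial as $aI$. For $Z\in\g$ the matrix $(B-aI)Z$ is consequently nilpotent, and
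\[
0=\tr R(Z)=\tr(BZ)=a\tr Z .
\]
Thus $\g$ is trace-free. Suppose instead that $a=0$, so that $c\neq0$ and $n\ge2$. As $R$ and $R_0$ have the same characteristic polynomial, we obtain $\dim\g\le\dim\ker R\le1$.

If $\g$ is trace-free then $\det G\subset\{\pm1\}$, because $G$ has finitely many components, and so $G$ lies in the proper reductive group defined by $\det^2=1$. If it is not, then $n\ge2$ and the Zariski closure of $G$ in $\GL(n,\C)$ has dimension one. The identity component of this closure has a nontrivial character, namely the determinant, and is therefore a torus. So the closure is itself a proper reductive subgroup.
\end{proof}

Combining Lemmas~\ref{Lsuff} and~\ref{Lnec} with Theorem~\ref{Tcriterion}, we reach our principal result.

\begin{theorem}
\label{Tmain}
Let $n,m,k\ge1$ and let $G\subset\GL(n,\R)$ be algebraic. Systems of order $k+1$ over manifolds with a $G$-structure have a natural decomposition
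\[
TJ^k\pi=D_\Gamma\oplus\cH_0\oplus\dots\oplus\cH_k,\qquad\cH_r\cong S^rT^*\otimes V,
\]
if and only if $G$ is contained in a proper reductive algebraic subgroup of $\GL(n,\C)$. When this condition fails, even the summand $\cH_0$ for the trivial system has no natural choice. \qed
\end{theorem}

For $n=1$ the condition says that $G\subset\{\pm1\}$, and so the familiar decomposition for ODEs relies on the given time form. For PDEs we have the following consequences.

\begin{cor}
\label{Clist}
Let $n\ge2$. Each of the following on $X$ suffices for a natural decomposition: a positive density; a conformal structure of any signature; an almost complex structure; a pair of nonzero complementary distributions. None of the following suffices: a nowhere zero vector field; a distribution, or a flag of distributions; a nowhere zero closed $1$-form.
\end{cor}
\begin{proof}
The first four structure groups have proper reductive Zariski closures. For a vector field or a flag, $\g$ contains $\xi\otimes\Ups$ for all $\xi$ whenever $\Ups$ annihilates the vector, or the largest proper subspace of the flag. Lemma~\ref{Lred} with $\epsilon=0$ then rules out a proper reductive group containing $G$.

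Nowhere zero closed $1$-forms are the integrable $G$-structures for the stabilizer $G$ of a nonzero covector $\varphi$. A retraction on $S^2\R^{n*}\otimes\R^n$ would vanish on $S^2\R^{n*}\otimes\ker\varphi$, and so would factor through an equivariant map $S^2\R^{n*}\to\R^{n*}$. Let $\alpha$ be any covector independent of $\varphi$. Some element of $G$ acts on $\R^{n*}$ with eigenvalues $1$ and $2$ only, and sends $\alpha$ to $2\alpha$. As $\alpha^2$ has eigenvalue $4$, it is mapped to zero. These squares span $S^2\R^{n*}$, so the retraction would be zero, which is impossible.
\end{proof}

In particular, for $k=1$ a line field $\ell$ and a complementary hyperplane field $E$ give a natural four-fold splitting
\begin{equation}
\label{Efour}
TJ^1\pi=D_\Gamma\oplus\cH_0\oplus(\ell^\circ\otimes V)\oplus(E^\circ\otimes V),
\end{equation}
where $^\circ$ denotes the annihilator. When $v$ spans $\ell$ and $E=\ker\varphi$, the last two summands are the bundles $\mathcal D_0\cap V\pi_{1,0}$ and $\mathcal D_+$ of~\cite{SRP}. So the splittings (A), (B) and (AB) of that paper have counterparts which need no scaling of $\ell$ or $E^\circ$, and no integrability of $E$.


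\section{Decompositions without auxiliary data}

Taking $G=\GL(n,\R)$ in Theorem~\ref{Tmain} shows that no intrinsic rule covers all systems. More concretely, the trivial system has no decomposition invariant under its local symmetries, because the maps~\eqref{Eproj} fix the point $o$ and move every possible $\cH_0$ there. We shall now see that this behaviour is exceptional.

Under a change of fibred coordinates, the coordinates of order $k$ transform affinely, with tensorial linear part. The functions $F$ transform tensorially, apart from an added polynomial in the jet coordinates. Giving $y^\sigma_J$ the weight $|J|$, this polynomial has weight at most $k+1$, and so its degree in the coordinates of order $k$ is at most two. For $r\ge3$, therefore, the $r$th derivatives of $F$ with respect to those coordinates form a section
\[
\tau\quad\text{of}\quad S^{k+1}T^*\otimes V\otimes S^r(S^kT\otimes V^*).
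\]
(For $k=1$ and $r=3$ this tensor appears in~\cite{Nea09}.) We take $r=n+3$.

The typical fibre of this bundle has dimension at least $n^2m^2$, which exceeds the dimension $n^2+m^2-2$ of $\SL(n)\times\SL(m)$. By Rosenlicht's theorem~\cite[\S2]{PV94} its complexification carries a nonconstant invariant rational function. The numerator and denominator are invariant, because the group is connected and has no nontrivial characters. Taking a homogeneous component, and its real or imaginary part, we obtain a nonzero real invariant polynomial $K$ of some degree $d>0$. We fix one such $K$.

\begin{theorem}
\label{Tgeneric}
On the open set where $K(\tau)\neq0$, a system has a natural decomposition which uses no auxiliary data. This set is dense in $J^k\pi$ for a residual set of systems in the Whitney topology. It is also nonempty for suitable completely integrable systems, for all $n$, $m$ and $k$.
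\end{theorem}
\begin{proof}
The action of scalar matrices shows that $K(\tau)$ is a section of the line bundle $(\bigwedge^nT)^a\otimes(\bigwedge^mV)^b$, where
\[
a=\frac{d(rk-k-1)}{n},\qquad b=\frac{d(1-r)}{m}.
\]
A pair induces a partial connection on this bundle. The change~\eqref{Efreedom} adds to it
\[
\bigl(a(n+1)+bmk\bigr)\Ups=\frac dn\bigl((n+2)k-n-1\bigr)\Ups,
\]
and the coefficient is positive. Where $K(\tau)\neq0$ there is consequently exactly one normal pair with $\nabla K(\tau)=0$, and Theorem~\ref{Tnormal} gives the decomposition.

At a given point of $J^k\pi$ the condition $K(\tau)\neq0$ is open and dense in the space of systems. Imposing it at a countable dense set of points proves the second assertion.

For the third, let $F_0$ be any smooth map from the $\R^m$-valued polynomials of degree at most $k$ to $S^{k+1}\R^{n*}\otimes\R^m$, and put
\[
\phi_p(x)=p(x)+\frac{F_0(p)(x,\dots,x)}{(k+1)!}.
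\]
The map $(x,p)\mapsto j^k_x\phi_p$ is fibred over $\R^n$ and is the identity over $x=0$, so it is a local diffeomorphism there. The formula $\Gamma(j^k_x\phi_p)=j^{k+1}_x\phi_p$ then defines, locally, a completely integrable system with $F=F_0$ over $x=0$. Thus $\tau$ can take any prescribed value at a point.
\end{proof}


\section{Curvature operators}

Once a normal pair has been selected, the tensors $\Psi_0,\dots,\Psi_k$ of~\eqref{EPsi} are invariants of the data. We record them for $k=1$, using the pair selected by a positive density $\mu$. Formula~\eqref{EPsik} becomes
\begin{equation}
\label{EPsi1}
(\Psi_1)^{\nu l}_{\sigma ij}=\pd{F^\nu_{ij}}{y^\sigma_l}+N^\nu_{\sigma i}\delta^l_j+N^\nu_{\sigma j}\delta^l_i-\delta^\nu_\sigma\Lambda^l_{ij}.
\end{equation}
Contracting $l$ with $j$, we find that $\cH_0$ is spanned by the vector fields
\begin{equation}
\label{EN}
H_\sigma=\vf{y^\sigma}-N^\nu_{\sigma i}\vf{y^\nu_i},\qquad
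N^\nu_{\sigma i}=\frac1{n+1}\biggl(\delta^\nu_\sigma\pd{\log\mu}{x^i}-\pd{F^\nu_{il}}{y^\sigma_l}\biggr).
\end{equation}
Evaluating $\theta_2$ on $H_\sigma$ gives
\begin{equation}
\label{EPsi0}
(\Psi_0)^\nu_{\sigma ij}=H_\sigma(F^\nu_{ij})+\Bigl(\Gamma_i(N^\nu_{\sigma j})-N^\nu_{\lambda j}N^\lambda_{\sigma i}\Bigr)_{\mathrm{sym}},
\end{equation}
where the bracket is symmetrized in $i$ and $j$. Up to sign, this is the symmetric part of the Jacobi curvature of~\cite{SRP}, formed with the present horizontal distribution.

A further curvature arises because $N$ extends to an ordinary connection on $V\to J^1\pi$. With $\omega^\lambda=dy^\lambda-y^\lambda_idx^i$, define the matrix of $1$-forms
\[
\varpi=N_i\,dx^i+C_\lambda\,\omega^\lambda,\qquad C_\lambda=\frac1n\pd{N_i}{y^\lambda_i}.
\]
Under a change of fibred coordinates with vertical Jacobian matrix $M=(\p\bar y^\nu/\p y^\sigma)$ we have
\[
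N_i\,dx^i=M^{-1}(\bar N_i\,d\bar x^i)M+M^{-1}\Gamma_i(M)\,dx^i .
\]
As $\Gamma_i(M)=\p M/\p x^i+y^\lambda_i\,\p M/\p y^\lambda$, differentiation gives
\[
C_\lambda\,\omega^\lambda=M^{-1}(\bar C_\lambda\,\bar\omega^\lambda)M+M^{-1}\pd{M}{y^\lambda}\,\omega^\lambda .
\]
Adding these equations yields $\varpi=M^{-1}\bar\varpi M+M^{-1}dM$, so that $\varpi$ is a connection form. We write $\Omega$ for its curvature. Note that, by~\eqref{EN},
\begin{equation}
\label{EC}
C^\nu_{\sigma\lambda}=-\frac1{n(n+1)}\,\frac{\p^2F^\nu_{il}}{\p y^\sigma_l\,\p y^\lambda_i}=C^\nu_{\lambda\sigma}.
\end{equation}


\section{Examples}

Throughout this section $k=1$.

We first locate the splitting of~\cite{SRP} within our construction. Let $i_v\varphi=1$ and let $G$ be the stabilizer of $(\varphi,v)$. Then
\[
\rho(A)(\xi)=\varphi\bigl(A(v)\xi\bigr)-\tfrac12\varphi\bigl(A(v)v\bigr)\varphi(\xi)
\]
is a retraction. Take the normal pair satisfying~\eqref{Eselect}, and modify $N$ by the tensor $\rho(\Psi_1)$, where $\rho$ acts on the indices belonging to $X$. By~\eqref{EPsi1} the modified connection is
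\[
N-\rho(\Psi_1)=-\rho(L-\Lambda^PI).
\]
This is defined whether or not $\varphi$ is closed. If $\varphi=dx^1$ then $\varphi\circ\Lambda^P=0$, and the corresponding horizontal vector fields are $\p/\p y^\sigma+H^\nu_{\sigma j}\,\p/\p y^\nu_j$ with
\[
H^\nu_{\sigma j}=v^i\pd{F^\nu_{ij}}{y^\sigma_1}-\tfrac12\delta^1_j\,v^iv^l\pd{F^\nu_{il}}{y^\sigma_1}.
\]
These are exactly the generators of $\mathcal D_-$ found in~\cite{SRP}.

Next take Riemannian manifolds $(X,g)$ and $(X',h)$, put $Y=X\times X'$, and consider the system
\[
F^\nu_{ij}={}^g\Gamma^l_{ij}\,y^\nu_l-{}^h\Gamma^\nu_{\sigma\lambda}\,y^\sigma_iy^\lambda_j,
\]
whose solutions are the totally geodesic maps and are in particular harmonic. The pair
\[
\Lambda^l_{ij}={}^g\Gamma^l_{ij},\qquad N^\nu_{\sigma i}={}^h\Gamma^\nu_{\sigma\lambda}\,y^\lambda_i
\]
has $\Psi_1=0$ by~\eqref{EPsi1}, and so it is normal. It is the pair selected by the Riemannian density and also, for $n\ge2$, by the conformal class of $g$. The resulting vector fields $H_\sigma$ are those obtained locally in~\cite{SRP} from a radial coordinate; here they come from a global construction.

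Finally we turn to separability. We say that $\Gamma$ is \emph{separable} at $z\in J^1\pi$, with block sizes $m_1,\dots,m_s$, if there are fibred coordinates with the following property. The $y^\sigma$ are divided into blocks of those sizes and, near $z$, each $F^\sigma_{ij}$ depends only on $x$ and on the $y^\nu$ and $y^\nu_l$ with $\nu$ in the block of $\sigma$. Complete separability is the case where all blocks have size one.

Choose any positive density near $\pi_1(z)$ and any coordinates $u^A$ on $J^1\pi$ centred at $z$. We regard $(\Psi_0)_{ij}$, $(\Psi_1)^l_{ij}$ and $\Omega_{AB}$ as families of sections of $\End V$, on which the connection acts by $\nabla_A=\p/\p u^A+[\varpi_A,\,\cdot\,]$. The next result is in the spirit of the theorem for ODEs in~\cite{CSVM96}.

\begin{theorem}
The system $\Gamma$ is separable at $z$, with block sizes $m_1,\dots,m_s$, if and only if $V$ is near $z$ the direct sum of $\varpi$-parallel sub-bundles of those ranks, each preserved by all the $(\Psi_0)_{ij}$ and $(\Psi_1)^l_{ij}$.

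If the system, the density and the coordinates are real-analytic, this holds if and only if the single fibre $V_z$ is a direct sum of subspaces of those dimensions, each preserved by the values at $z$ of $(\Psi_0)_{ij}$, $(\Psi_1)^l_{ij}$, $\Omega_{AB}$ and all their iterated covariant derivatives.
\end{theorem}
\begin{proof}
In separating coordinates the matrices $N_i$ and $C_\lambda$ are block diagonal, by~\eqref{EN} and~\eqref{EC}. So are $\Psi_1$ and $\Psi_0$, by~\eqref{EPsi1} and~\eqref{EPsi0}. The coordinate blocks therefore give the required sub-bundles.

Conversely, let $e_1,\dots,e_s$ be the projectors of such a direct sum, so that $de_a+[\varpi,e_a]=0$. As $\varpi$ contains no $dy^\lambda_i$, the $e_a$ are independent of the $y^\lambda_i$ and define a local splitting $V\pi=V_1\oplus\dots\oplus V_s$ on $Y$. We also have
\[
\pd{e_a}{y^\lambda}+[C_\lambda,e_a]=0 .
\]
Fix the $y^\lambda_i$ at their values at $z$. By~\eqref{EC}, $C$ is then a symmetric connection on each fibre of $\pi$, and the $V_a$ are parallel for it. Every sum of the $V_a$ is thus involutive. For each $a$, the Frobenius theorem provides $m_a$ functions on $Y$ whose vertical differentials are independent and annihilate $\bigoplus_{b\neq a}V_b$. Together with the $x^i$, these functions form fibred coordinates in which the $e_a$ are constant and block diagonal.

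In these coordinates $\varpi$, and hence $N$, is block diagonal. Let $\nu$ and $\sigma$ lie in different blocks. Equation~\eqref{EPsi1} gives $\p F^\nu_{ij}/\p y^\sigma_l=0$, and then~\eqref{EPsi0} gives $\p F^\nu_{ij}/\p y^\sigma=0$. So the system is separable.

For the last assertion, parallel projectors commute with $\Omega$, and if they commute with a section of $\End V$ then they commute with its covariant derivatives. This proves necessity. For sufficiency, extend a basis adapted to the splitting of $V_z$ by parallel transport along the rays $t\mapsto tu$. The resulting frame is analytic, and in it any section $S$ of $\End V$ satisfies
\[
\frac{d^r}{dt^r}S(tu)\Big|_{t=0}=u^{A_1}\cdots u^{A_r}(\nabla_{A_1}\cdots\nabla_{A_r}S)(z).
\]
By analyticity $\Psi_0$, $\Psi_1$ and $\Omega$ are block diagonal near $z$. In this frame $u^A\varpi_A=0$, so that
\[
\varpi_A(u)=\int_0^1t\,u^B\,\Omega_{BA}(tu)\,dt
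\]
is block diagonal as well. The blocks are therefore parallel, and the first part of the theorem applies.
\end{proof}


\end{document}
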